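\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ia}{i\mathfrak{a}_\R^*}
\newcommand{\AdSq}{\mathrm{Ad}^2}
\newcommand{\spec}{\mathbf{spec}^1}
\newcommand{\GR}{\Gamma_\R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The weight-one Weyl law on $GL(3)$]{The weight-one Weyl law on $GL(3)$\\ without Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

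\begin{document}

\begin{abstract}
Buttcane derived an arithmetically weighted Weyl law for the non-spherical principal series cusp forms on $SL(3,\Z)$ from a full spectral Kuznetsov formula.
We give a short proof, with a slightly smaller error term, in which no Kloosterman sums, Bessel kernels or Mellin-Barnes integrals appear.
It uses the pre-trace formula only high in the cusp, where the identity term alone survives.
The required case of Stade's formula is reduced to the spherical one by a single integration by parts.
\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 11F55}

\maketitle

\section{Introduction}

The cusp forms for $SL(3,\Z)$ are sorted by their minimal $SO(3)$-type.
Those attached to the three-dimensional representation are said to have weight one, and they generate non-spherical principal series.
This paper concerns Buttcane's count \cite[Theorem 1]{WeylI} of these forms with adjoint-square weights.

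Let $\mathcal{S}^1_3$ be an orthonormal basis of weight-one cusp forms consisting of Hecke eigenforms.
The representation generated by $\varphi\in\mathcal{S}^1_3$ is induced from characters $(|\cdot|^{\mu_1}\mathrm{sgn},|\cdot|^{\mu_2}\mathrm{sgn},|\cdot|^{\mu_3})$ with $\mu_1+\mu_2+\mu_3=0$.
This determines the parameter $\mu=\mu_\varphi$ only up to $\mu_1\leftrightarrow\mu_2$, and we write $\sum'$ for a sum in which each form is listed once with each of the two orderings.
Let $\ia$ be the plane of purely imaginary parameters and put $\mu_{ij}=\mu_i-\mu_j$.
With $d\mu=d\mu_1\,d\mu_2$ and
\[ \spec(\mu)=\frac{1}{64\pi^4}\,\mu_{12}\,\mu_{13}\,\mu_{23}\,\tan\frac{\pi\mu_{12}}{2}\,\cot\frac{\pi\mu_{13}}{2}\,\cot\frac{\pi\mu_{23}}{2}, \]
the measure $\spec(\mu)\,d\mu$ on $\ia$ is positive.

\begin{thm}
\label{thm:Main}
Fix $\mu'\in\ia$ and a bounded set $\Omega\subset\ia$ whose boundary has Minkowski dimension at most $1$.
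For $T>M>1$ and $\epsilon>0$,
\begin{align*}
\sideset{}{'}\sum_{\mu_\varphi\in T\Omega}\frac{1}{L(1,\AdSq\varphi)}&=\frac{3}{2\pi}\int_{T\Omega}\spec(\mu)\,d\mu+O(T^{4+\epsilon}),\\
\sideset{}{'}\sum_{\|\mu_\varphi-T\mu'\|<M}\frac{1}{L(1,\AdSq\varphi)}&=\frac{3}{2\pi}\int_{\|\mu-T\mu'\|<M}\spec(\mu)\,d\mu+O(T^{3}M^{1+\epsilon}).
\end{align*}
\end{thm}

The second sum includes any non-tempered forms in the ball, and its error term improves the $O(T^{3+\epsilon}M^{1+\epsilon})$ of \cite{WeylI}.

The counting convention, which \cite{WeylI} does not specify, affects the constant.
If $\Omega$ is symmetric under $\mu_1\leftrightarrow\mu_2$ and each form is counted only once, then $\frac{3}{2\pi}$ must be replaced by $\frac{3}{4\pi}$.
On that reading the main term printed in \cite{WeylI} is too large by a factor of $2$.
The factor can be traced to the proof of Kontorovich-Lebedev inversion there, in which each of the two residues contributes $F(\mu)$.

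The unweighted Weyl law for an arbitrary $K$-type is due to M\"uller \cite{Muller}, and weighted counts of spherical forms were given by Blomer \cite{Blomer} and by Goldfeld and Kontorovich \cite{GK}.
Like the latter two, the proof in \cite{WeylI} rests on a complete Kuznetsov formula.
It extends Stade's formula by means of Barnes integrals, proves a Whittaker inversion theorem, and identifies the kernel at each Weyl element through the differential equations and analytic continuation of \cite{SpectralKuz}.
It then estimates three sums of Kloosterman sums by shifting contours.

We obtain no formula of that generality, but the Weyl law needs much less.
By Rankin-Selberg theory, $1/L(1,\AdSq\varphi)$ is a multiple of a weighted integral of $|W_\varphi(y)|^2$ over the diagonal matrices $y$, where $W_\varphi$ is the first Fourier-Whittaker coefficient.
For most forms, nearly all of this integral comes from $y_1,y_2\ge2$.
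In that range, a kernel of small support sees only the upper triangular elements of $SL(3,\Z)$.
Their contribution is a band-limited function of $y$, so its integral can be recovered exactly from this range.
We are left to compare two positive measures on $\R^2$ whose Fourier transforms agree near the origin.

Several of the ideas are borrowed.
Kernels of small support and the Tauberian argument come from H\"ormander \cite{Hormander} and, in higher rank, from Duistermaat, Kolk and Varadarajan \cite{DKV} and Lapid and M\"uller \cite{LM}.
We build the kernels from wave operators as in \cite{CGT}.
Taking Fourier coefficients of the pre-trace formula is Li's route to the Kuznetsov formula \cite[section 11.6]{Goldfeld}, and removing the Whittaker functions by Stade's integral follows \cite{SpectralKuz,WeylI}.
It is a familiar device to make Kloosterman terms vanish by a support condition; see for example \cite[section 5]{AB}.
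Lemma \ref{lem:Cutoff} is the contraction argument for recovering a band-limited signal \cite{DS}.
Our first-order operator $D$ and the shift of parameters in section \ref{sect:Stade} can be seen in the differential equations and Mellin-Barnes integrals of \cite{MIO,HWII}.

No result of \cite{WeylI} is used.
As in that paper, we quote the spectral expansion, Hecke theory, a bound toward the Ramanujan conjecture and lower bounds for $GL(2)$ $L$-values.
We also quote three classical results: Stade's spherical formula, finite propagation speed, and Harish-Chandra's Plancherel formula for $SL(3,\R)$.

\section{Results}

Let $G=SL(3,\R)$, $\Gamma=SL(3,\Z)$ and $K=SO(3)$, and let $V$ be the group of diagonal matrices in $K$.
The Iwasawa decomposition $G=U(\R)Y^+K$ is written $g=xyk$ with
\[ x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad y=\diag(a_1,a_2,a_3),\qquad y_1=\frac{a_2}{a_3},\quad y_2=\frac{a_1}{a_2}. \]
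We take $dg=dx\,dy\,dk$, where $dx=dx_1\,dx_2\,dx_3$, $dy=(y_1y_2)^{-3}dy_1\,dy_2$ and $\vol(K)=1$.
Put $e(t)=e^{2\pi it}$, $\psi(x)=e(x_1+x_2)$, $\GR(s)=\pi^{-s/2}\Gamma(s/2)$, and
\[ \delta(xyk)=a_1^3=y_1y_2^2,\qquad y_{\min}=\min(y_1,y_2). \]

A function $\varphi$ from $G$ to the row vectors $\C^3$ has \emph{weight one} if $\varphi(gk)=\varphi(g)k$.
With $\rho=(1,0,-1)$ and $e_3=(0,0,1)$, the power functions of weights zero and one are
\[ p^0_\mu(xyk)=\prod_i a_i^{\rho_i+\mu_i},\qquad p^1_\mu(xyk)=p^0_\mu(y)\,e_3k. \]
If $w_l$ is the antidiagonal matrix with entries $-1$, their Jacquet integrals are
\[ W^d(g,\mu)=\int_{U(\R)}p^d_\mu(w_lxg)\overline{\psi(x)}\,dx,\qquad d=0,1. \]
We call $\mu$ \emph{admissible} if $\mu\in\ia$, or if $\mu=(b+it,-b+it,-2it)$ with $b,t$ real and $|b|\le\frac25$.
In both cases we set $\vartheta=|\Re\mu_1|$.

We begin with the diagonal case of \cite[Theorem 2]{WeylI}, for which we give a new proof.

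\begin{thm}
\label{thm:Stade}
Let $\Lambda(s,\mu)=\GR(s+\mu_{12})\GR(s+1+\mu_{13})\GR(s+1+\mu_{23})$.
For admissible $\mu$ and $s>2\vartheta$,
\[ \Psi(s):=\int_{Y^+}|W^1(y,\mu)|^2\delta^s\,dy=\frac{\GR(s)^3}{4\GR(3s)}\cdot\frac{\Lambda(s,\mu)\Lambda(s,-\mu)}{|\Lambda(1,\mu)|^2}. \]
In particular, $\Psi(1)=\pi/2$ when $\mu\in\ia$.
\end{thm}

Let $\int_{\mathcal{B}}d\xi$ denote the sum over $\mathcal{S}^1_3$ together with the integral over the weight-one Eisenstein series.
For $\xi\in\mathcal{B}$, define
\[ W_\xi(g)=\int_{U(\Z)\backslash U(\R)}\xi(xg)\overline{\psi(x)}\,dx,\qquad \cN(\xi)=\int_{Y^+}|W_\xi(y)|^2\delta\,dy. \]
We use the coordinates
\begin{equation}
\label{eq:z}
z(\mu)=\bigl(-i\mu_3,\sqrt{\lambda(\mu)}\bigr),\qquad \lambda(\mu)=3-\sum_i\mu_i^2=3-\tfrac32\mu_3^2-\tfrac12\mu_{12}^2.
\end{equation}
For every admissible $\mu$, tempered or not, $z(\mu)\in\R^2$ and $\lambda(\mu)\asymp1+\|\mu\|^2$.
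The next theorem takes the place of the Kuznetsov formula.

\begin{thm}
\label{thm:Kuznetsov}
There are a constant $r>0$ and a function $\omega$ on $Y^+$, satisfying
\begin{equation}
\label{eq:omega}
\omega=0\ \text{ if }y_{\min}<2,\qquad \omega\asymp1\ \text{ if }y_{\min}\ge2,\qquad \omega=1+O(y_{\min}^{-1}),
\end{equation}
with the following property.
Put $\cN^*(\xi)=\int_{Y^+}|W_\xi(y)|^2\,\omega\,\delta\,dy$.
Suppose that $h(z)=\int_{\R^2}\check h(s)e^{is\cdot z}ds$ is non-negative, where $\check h$ is smooth, even in $s_2$ and supported in $|s|\le r$.
Then
\[ \int_{\mathcal{B}}h(z(\mu_\xi))\,\cN^*(\xi)\,d\xi=\frac12\int_{\ia}h(z(\mu))\,\spec(\mu)\,d\mu. \]
\end{thm}

The cost of inserting $\omega$ is measured by $\gap(\mu)=\min_{i<j}|\mu_{ij}|$.

\begin{prop}
\label{prop:Compare}
Uniformly for $\xi\in\mathcal{B}$ we have $\cN^*(\xi)\asymp\cN(\xi)$.
If $\mu_\xi\in\ia$, then also
\[ \cN^*(\xi)-\cN(\xi)\ll_\epsilon(1+\gap(\mu_\xi))^{-1+\epsilon}\,\cN(\xi). \]
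\end{prop}

These two results give a Weyl law for general sets.

\begin{thm}
\label{thm:Weyl}
For $\mu_0\in\ia$,
\begin{equation}
\label{eq:UnitBall}
\sideset{}{'}\sum_{\|\mu_\varphi-\mu_0\|\le1}\cN(\varphi)\ll(1+\|\mu_0\|)^3.
\end{equation}
Let $T\ge M\ge1$, and let $B\subset\ia$ be a Borel set of diameter at most $M$, contained in $\|\mu\|\le T$, whose boundary is covered by $Q$ unit balls.
Then
\[ \sideset{}{'}\sum_{\mu_\varphi\in B}\cN(\varphi)=\int_B\spec(\mu)\,d\mu+O_\epsilon\bigl(T^3(Q+M^{1+\epsilon})\bigr). \]
\end{thm}

Finally, the usual Rankin-Selberg unfolding identifies the weights.

\begin{prop}
\label{prop:RS}
For $\varphi\in\mathcal{S}^1_3$ we have $\cN(\varphi)=\dfrac{2\pi}{3L(1,\AdSq\varphi)}$.
\end{prop}

\section{Background}

\subsection{The Whittaker functions}
\label{sect:Whittaker}
The Jacquet integrals converge for $\Re\mu_1>\Re\mu_2>\Re\mu_3$ and extend to entire functions of $\mu$.
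For fixed $\mu$, they and their right derivatives are $O((y_1y_2)^{-C}(1+y_1+y_2)^{-A})$ on $Y^+$, for some $C$ and every $A$; see \cite[chapter 15]{Wallach}.

Stade's formula \cite{Stade93}, \cite[Theorem 1.1]{Stade02} states that, for any $\nu\in\C^3$ with sum zero and all large $s$,
\begin{equation}
\label{eq:Stade0}
\int_{Y^+}|W^0(y,\nu)|^2\delta^s\,dy=\frac{\prod_{i,j}\GR(s-\nu_i-\overline{\nu_j})}{4\GR(3s)\prod_{i<j}|\GR(1+\nu_{ij})|^2}.
\end{equation}
It is often written with $y_1^2y_2$ in place of $\delta$.
The two versions are exchanged by the outer automorphism, which swaps $y_1$ with $y_2$ and sends $\nu$ to $(-\nu_3,-\nu_2,-\nu_1)$.
The value of the absolute constant in \eqref{eq:Stade0} has no effect on Theorem \ref{thm:Main}.

\subsection{The spectral expansion}
\label{sect:Spectrum}
The weight-one part of $L^2(\Gamma\backslash G)$ is spanned by $\mathcal{S}^1_3$ and by the maximal parabolic Eisenstein series attached to the odd, $L^2$-normalized Hecke-Maass cusp forms $\phi$ for $SL(2,\Z)$ \cite[Theorem 1.1 and section 5]{HWI}.
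The latter have parameters $(it+\mu_\phi,it-\mu_\phi,-2it)\in\ia$, and their spectral measure is a constant multiple of $dt$.

Each $\xi\in\mathcal{B}$ is the image of $p^1_{\mu_\xi}$ under a map commuting with right translation, and $W_\xi=c_\xi W^1(\cdot,\mu_\xi)$ for a scalar $c_\xi$.
For cusp forms this is \cite[Theorem 3]{HWII}, which also shows that $\mu_\xi$ has one of the two admissible shapes.
The bound $\vartheta\le\frac25$ is that of Luo, Rudnick and Sarnak, extended to ramified places in \cite[Proposition 3.3]{MS}.
For Eisenstein series, \cite[section 5]{HWI} and the lower bounds of \cite{HL,HR} give
\begin{equation}
\label{eq:Eis}
|c_\xi|^2\asymp\frac{1}{L(1,\AdSq\phi)\,|L(1+3it,\phi)|^2}\ll(1+\|\mu_\xi\|)^\epsilon.
\end{equation}

\subsection{The differential operators}
Let $X_1,\ldots,X_5$ be an orthonormal basis of the real symmetric traceless matrices for the form $\tr(XX')$.
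This form also gives the metric on $G/K$.
Matrices act on functions by right differentiation, and for $\varphi$ of weight one we put
\[ D\varphi=\sum_j(X_j\varphi)X_j,\qquad \Delta\varphi=-\sum_jX_j(X_j\varphi), \]
where the last $X_j$ in $D\varphi$ multiplies the row vector.
Both operators preserve weight one, since they do not depend on the basis.
The operator $D$ is skew-symmetric.
The operator $\Delta$ is the Bochner Laplacian, and it commutes with $D$ because $-\Delta$ is the Casimir operator plus a constant.

For a scalar function $\chi$ on $G/K$, put $\nabla\chi=\sum_j(X_j\chi)X_j$.
Then
\begin{equation}
\label{eq:Leibniz}
D(\chi\varphi)=\chi D\varphi+\varphi\nabla\chi,\qquad \nabla p^0_\nu(y)=p^0_\nu(y)\diag(\rho+\nu).
\end{equation}
The bottom row of $g=xyk$ is $a_3e_3k$, so
\begin{equation}
\label{eq:Shift}
p^1_\mu(g)=p^0_\nu(g)\,e_3g,\qquad \nu=\mu+(\tfrac13,\tfrac13,-\tfrac23).
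\end{equation}
Now $\sum_jX_j^2=\frac53I$ as a matrix, and $\Delta p^0_\nu=(2-\sum\nu_i^2)p^0_\nu$.
Differentiating \eqref{eq:Shift} at the identity therefore gives
\begin{align*}
Dp^1_\mu(I)&=\bigl(\nu_3-1+\tfrac53\bigr)e_3=\mu_3e_3,\\
\Delta p^1_\mu(I)&=\bigl(2-\textstyle\sum\nu_i^2-2(\nu_3-1)-\tfrac53\bigr)e_3=\lambda(\mu)e_3.
\end{align*}
By equivariance, $p^1_\mu$ is an eigenfunction of $D$ and $\Delta$ with eigenvalues $\mu_3$ and $\lambda(\mu)$.
The same is then true of $W^1(\cdot,\mu)$ and of any $\xi$ with $\mu_\xi=\mu$.
Thus $z(\mu)$ is the joint eigenvalue of $(-iD,\sqrt\Delta)$.

\subsection{The Plancherel formula}
The only tempered representations of $G$ containing the three-dimensional $K$-type are the non-spherical principal series, and each contains it once.
Their Plancherel density is a constant times the product of the three $SL(2)$ densities, that is, a constant times $\spec(\mu)$ \cite{HC}, \cite[chapter XIII]{Knapp}.
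So if $h$ decays rapidly on the joint spectrum, the operator $h(-iD,\sqrt\Delta)$ on the weight-one part of $L^2(G)$ has the form
\begin{equation}
\label{eq:Kernel}
\varphi\mapsto\int_G\varphi(g')F_h(g'^{-1}g)\,dg',\qquad F_h(kgk')=kF_h(g)k',
\end{equation}
with a smooth matrix-valued kernel $F_h$ satisfying
\begin{equation}
\label{eq:Plancherel}
\tr F_h(I)=c\int_{\ia}h(z(\mu))\,\spec(\mu)\,d\mu.
\end{equation}

We find $c$ from the heat operator $e^{-\tau\Delta}$ as $\tau\to0$.
At the identity, the three $x$-directions are orthogonal of length $2^{-1/2}$, and the directions $\log y_1,\log y_2$ have Gram determinant $\frac13$.
Hence the Riemannian volume is $dx\,dy/\sqrt{24}$, and the left side of \eqref{eq:Plancherel} is asymptotic to $3(4\pi\tau)^{-5/2}/\sqrt{24}$.
In polar coordinates on $\ia$, the right side is asymptotic to
\[ \frac{c}{64\pi^4}\int_0^\infty\!\int_0^{2\pi}e^{-\tau R^2}\,\frac{R^3|\sin3\alpha|}{\sqrt2}\,\frac{R\,d\alpha\,dR}{\sqrt3}=\frac{c}{64\pi^4}\cdot\frac{3\sqrt\pi}{\sqrt{24}}\,\tau^{-5/2}. \]
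Therefore $c=2\pi$.

\section{Stade's Formula}
\label{sect:Stade}

In this section $\mu$ is admissible, $W=(W_1,W_2,W_3)=W^1(\cdot,\mu)$, and inner products are taken over $U(\R)\backslash G$.

\subsection{The proof of Theorem \ref{thm:Stade}}
Take $s$ large, so that the bounds of section \ref{sect:Whittaker} justify integration by parts.
Since $D$ is skew-symmetric and $\mu_3$ is imaginary,
\[ \langle D(\delta^sW),W\rangle=-\langle\delta^sW,DW\rangle=\langle\delta^sDW,W\rangle. \]
By \eqref{eq:Leibniz}, this says $\langle W\nabla\delta^s,W\rangle=0$, where $\nabla\delta^s(y)=s\delta^s\diag(2,-1,-1)$.
Hence
\[ \Psi(s)=3\int_{Y^+}|W_1(y)|^2\delta^s\,dy. \]
The first entry of $e_3w_lxy$ is $-a_1=-\delta^{1/3}$, independently of $x$.
So \eqref{eq:Shift} gives
\[ W_1(y)=-\delta^{1/3}W^0(y,\nu), \]
first where the Jacquet integrals converge, and then for all $\mu$ by continuation.
Now apply \eqref{eq:Stade0} at $s+\frac23$.
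As $-\overline\mu$ equals $\mu$ up to $\mu_1\leftrightarrow\mu_2$, we get
\[ \Psi(s)=\frac{3\GR(s)^2\GR(s+2)}{4\GR(3s+2)}\cdot\frac{\Lambda(s,\mu)\Lambda(s,-\mu)}{|\Lambda(1,\mu)|^2}. \]
This is the stated formula, because $\GR(s+2)=\frac{s}{2\pi}\GR(s)$.
The right side is holomorphic for $\Re s>2\vartheta$, and $\Psi$ is the Mellin transform of a positive measure.
By Landau's lemma, the integral converges and the formula holds for all $s>2\vartheta$.
\qed

\subsection{The proof of Proposition \ref{prop:Compare}}
Theorem \ref{thm:Stade} controls the size of $y_1y_2^2$, and the Laplace eigenvalue prevents either $y_i$ from being large.
Together they limit how often $y_{\min}$ is small.

\begin{lem}
\label{lem:Small}
For $s\ge2\vartheta+\epsilon$ and $0\le\theta\le1$,
\[ \int_{Y^+}|W|^2\,y_{\min}^{-\theta}\,\delta^{s+\theta}\,dy\ll_\epsilon(s+\gap(\mu))^{-\theta}\,\Psi(s+\theta). \]
\end{lem}

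\begin{proof}
Write $\lambda=\lambda(\mu)$.
By Stirling's formula, $|\Gamma(w+a)/\Gamma(w)|\asymp_\epsilon|w|^a$ for $\Re w\ge\epsilon/2$ and $0\le a\le\frac32$.
The two largest $|\mu_{ij}|$ are $\asymp\|\mu\|$, so Theorem \ref{thm:Stade} gives
\begin{equation}
\label{eq:Ratio}
\frac{\Psi(s+\theta)}{\Psi(s)}\asymp_\epsilon\prod_{i<j}(s+|\mu_{ij}|)^\theta\asymp_\epsilon(\lambda+s^2)^\theta(s+\gap(\mu))^\theta.
\end{equation}

Let $\chi$ be a real, smooth, compactly supported function on $U(\R)\backslash G/K$.
Pairing $\Delta W=\lambda W$ with $\chi^2W$ and taking real parts gives
\[ \sum_j\|X_j(\chi W)\|^2=\lambda\|\chi W\|^2+\sum_j\|(X_j\chi)W\|^2. \]
At $y\in Y^+$, differentiation along the matrix units $E_{23}$ and $E_{12}$ multiplies $\chi W$ by $2\pi iy_1$ and $2\pi iy_2$.
The antisymmetric parts of $E_{23}$ and $E_{12}$ act by multiplication by fixed matrices.
Therefore
\[ (y_1^2+y_2^2)|\chi W|^2\ll|\chi W|^2+\sum_j|X_j(\chi W)|^2. \]
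Take $\chi=\delta^{s/2}\chi_0(L^{-1}\log y_1,L^{-1}\log y_2)$, with $\chi_0$ a bump function equal to $1$ near the origin, and let $L\to\infty$.
As $\Psi(s)$ is finite, Fatou's lemma gives
\[ \int_{Y^+}(y_1^2+y_2^2)|W|^2\delta^s\,dy\ll(\lambda+s^2)\Psi(s). \]
Since $\delta/y_{\min}\le y_1^2+y_2^2$, H\"older's inequality shows that the integral in the lemma is $O((\lambda+s^2)^\theta\Psi(s))$.
Now use \eqref{eq:Ratio}.
\end{proof}

The proposition is unaffected by scaling, so we may replace $W_\xi$ by $W$.
By \eqref{eq:omega}, $\omega-1\ll y_{\min}^{-1+\epsilon}$ for $0<\epsilon<1$.
The second assertion thus follows from the lemma with $s=\epsilon$ and $\theta=1-\epsilon$.

In the first assertion only the lower bound needs proof.
Apply the lemma with $\epsilon=\frac15$, $\theta=1$ and $s=n$, a sufficiently large absolute integer.
It shows that the region $y_{\min}<2$ carries at most half of $\Psi(n+1)$.
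By Cauchy-Schwarz on the complementary region,
\[ \tfrac14\Psi(n+1)^2\le\Psi(2n+1)\int_{y_{\min}\ge2}|W|^2\delta\,dy. \]
Because $2\vartheta+\frac15\le1$, we may use \eqref{eq:Ratio} at $s=1,\ldots,2n$ to get $\Psi(n+1)^2\asymp\Psi(1)\Psi(2n+1)$.
So the last integral is $\gg\Psi(1)$, and $\omega\gg1$ on its domain.
\qed

\section{Kuznetsov's Formula High in the Cusp}

\subsection{The cutoff}
We first show that Fourier inversion for functions of small support can be done without the low frequencies.
Write $\hat f(\eta)=\int_{\R^n}f(x)e(-x\cdot\eta)\,dx$.

\begin{lem}
\label{lem:Cutoff}
There are $0<r_0\le1$ and functions $\omega_1,\omega_2$ on $[0,\infty)$ which vanish on $[0,2)$, lie between $\frac12$ and $\frac32$ on $[2,\infty)$, and satisfy $\omega_n(t)=1+O(1/t)$, such that
\[ \int_{\R^n}\hat f(\eta)\,\omega_n(|\eta|)\,d\eta=f(0) \]
for $n=1,2$ and every smooth radial $f$ on $\R^n$ supported in $|x|\le r_0$.
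\end{lem}

\begin{proof}
Fix a real radial Schwartz function $q_1$ on $\R^n$ with $\hat q_1=1$ on the unit ball.
Put $q(\eta)=r_0^nq_1(r_0\eta)$, so that $\hat f*q=\hat f$.
Let $A=\{|\eta|<2\}$, and take $r_0$ so small that $\vol(A)\sup|q|\le\frac14$.
Then $b\mapsto\mathbf{1}_A(1+q*b)$ is a contraction on the bounded, measurable, real radial functions vanishing outside $A$.
Its fixed point $b$ satisfies $|b|\le2$.
Define
\[ \omega_n(|\eta|)=1-b(\eta)+(q*b)(\eta). \]
This vanishes on $A$.
Outside $A$ it differs from $1$ by $q*b$, which decays rapidly and is at most $\frac12$ in absolute value.
Finally, $\int\hat f\,(q*b)=\int(\hat f*q)\,b=\int\hat f\,b$, so the integral in the lemma equals $\int\hat f=f(0)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Kuznetsov}}
Take $\omega(y)=\omega_1(y_1)\omega_2(y_2)$, which satisfies \eqref{eq:omega}, and define $r$ by $e^{4r}=1+r_0^2$.
For $h$ as in the theorem,
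\[ h(-iD,\sqrt\Delta)=\int_{\R^2}\check h(s)\,e^{s_1D}\cos(s_2\sqrt\Delta)\,ds. \]
On the complete manifold $G/K$, the operators $-iD$ and $\Delta$ are essentially self-adjoint, and solutions of $\partial_su=Du$ and $\partial_s^2u=-\Delta u$ propagate with speed at most one \cite{Chernoff}.
Hence $F_h$ is supported where $\dist(gK,K)\le2r$.
Matrices in this set have operator norm at most $e^{2r}$, so
\begin{equation}
\label{eq:Support}
F_h(g)\ne0\quad\Longrightarrow\quad\text{each row of $g$ has length at most }(1+r_0^2)^{1/2}<2.
\end{equation}
By uniqueness of solutions of the same two equations, the convolution \eqref{eq:Kernel} multiplies each $\xi\in\mathcal{B}$ by $h(z(\mu_\xi))$.

Put $f=\tr F_h$, which is invariant under conjugation by $K$.
The pre-trace formula is
\[ \int_{\mathcal{B}}h(z(\mu_\xi))\,\xi(g)\overline{\xi(g')}^{\,T}d\xi=\sum_{\gamma\in\Gamma}f(g'^{-1}\gamma g). \]
As usual, the left side converges absolutely and locally uniformly, by Bessel's inequality and the ellipticity of $\Delta$.
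Set $g=xy$ and $g'=x'y$, and integrate against $\overline{\psi(x)}\psi(x')$ over $x,x'\in U(\Z)\backslash U(\R)$:
\begin{equation}
\label{eq:PreKuz}
\int_{\mathcal{B}}h(z(\mu_\xi))|W_\xi(y)|^2d\xi=\iint\sum_{\gamma\in\Gamma}f(y^{-1}x'^{-1}\gamma xy)\,\overline{\psi(x)}\psi(x')\,dx\,dx'.
\end{equation}

Suppose that $y_{\min}\ge2$ and that $\gamma$ contributes.
The $(3,1)$ entry of $y^{-1}x'^{-1}\gamma xy$ is $y_1y_2\gamma_{31}$, so the integer $\gamma_{31}$ is zero by \eqref{eq:Support}.
The $(2,1)$ and $(3,2)$ entries are then $y_2\gamma_{21}$ and $y_1\gamma_{32}$, so $\gamma_{21}=\gamma_{32}=0$ as well.
Thus $\gamma\in vU(\Z)$ for some $v\in V$.
Unfold the sum over $U(\Z)$ and substitute $x\mapsto(v^{-1}x'v)x$.
The $x'$ integral becomes $\int\psi(x')\overline{\psi(v^{-1}x'v)}\,dx'$, which vanishes unless $v=I$.
After conjugating $x$ by $y$, we find that the right side of \eqref{eq:PreKuz} is
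\[ (y_1y_2)^2\int_{U(\R)}f(x)\,e(-y_1x_1-y_2x_2)\,dx. \]
Integrate against $\omega\,\delta\,dy$, using positivity to exchange the integrals on the left:
\begin{multline*}
\int_{\mathcal{B}}h(z(\mu_\xi))\,\cN^*(\xi)\,d\xi\\
=\int_0^\infty\!\int_0^\infty\!\int_{U(\R)}f(x)\,e(-y_1x_1-y_2x_2)\,dx\ \omega_1(y_1)\,dy_1\ \omega_2(y_2)\,y_2\,dy_2.
\end{multline*}

By \eqref{eq:Support}, $f(x)=0$ unless $|x_1|\le r_0$ and $x_2^2+x_3^2\le r_0^2$.
Conjugation by $\diag(-1,-1,1)$ shows that $\int f(x)\,dx_3$ is even in $x_1$.
So Lemma \ref{lem:Cutoff} with $n=1$ evaluates the $y_1$ integral as $\frac12\hat f_0(y_2,0)$, where $f_0(x_2,x_3)$ is the restriction of $f(x)$ to $x_1=0$.
Conjugation by the lower right copy of $SO(2)$ shows that $f_0$ is radial.
So Lemma \ref{lem:Cutoff} with $n=2$ gives
\[ \frac12\int_0^\infty\hat f_0(y_2,0)\,\omega_2(y_2)\,y_2\,dy_2=\frac{f(I)}{4\pi}. \]
The theorem follows from \eqref{eq:Plancherel} with $c=2\pi$.
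\qed

\section{The Weyl Law}

\subsection{The proof of Theorem \ref{thm:Weyl}}
Push the measures $\cN^*(\xi)\,d\xi$ and $\frac12\spec(\mu)\,d\mu$ forward to the upper half-plane by $z$, and add to each its mirror image under $z=(t,R)\mapsto\bar z=(t,-R)$.
Call the resulting positive measures $\sigma$ and $\sigma_0$.
Fix a radial Schwartz function $\kappa\ge0$ of integral one, positive on the closed unit disc, with $\check\kappa$ supported in $|s|\le r$.
(Normalize the square of the Fourier transform of a narrow radial bump.)
Theorem \ref{thm:Kuznetsov}, applied to $h(z)=\kappa(z_0-z)+\kappa(z_0-\bar z)$ for each $z_0\in\R^2$, says that
\begin{equation}
\label{eq:Conv}
\sigma*\kappa=\sigma_0*\kappa.
\end{equation}

\subsubsection*{Unit balls}
On $\ia$, write $u=|\mu_{12}|$ and $z(\mu)=(t,R)$, so that $R^2=3+\frac32t^2+\frac12u^2$.
Then $\spec(\mu)\ll uR^2$ and $u\,du\,dt=2R\,dR\,dt$.
Hence $\sigma_0$ has density $O(|R|^3)$.
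By \eqref{eq:Conv} and positivity,
\begin{equation}
\label{eq:Disc}
(\sigma+\sigma_0)\{z:|z-z_0|\le1\}\ll(\sigma_0*\kappa)(z_0)\ll(1+|z_0|)^3.
\end{equation}
The map $z$ is Lipschitz on the admissible parameters, since $\lambda$ is quadratic and $\lambda\asymp1+\|\mu\|^2$ there.
So \eqref{eq:Disc} and the first part of Proposition \ref{prop:Compare} prove \eqref{eq:UnitBall}.

\subsubsection*{Sharp cutoffs}
Let $S\subset\R^2$ be a bounded Borel set whose boundary is covered by unit discs with centers $z_1,\ldots,z_J$ of size $O(T)$.
By \eqref{eq:Conv}, $\mathbf{1}_S*\kappa$ has the same integral against $\sigma$ as against $\sigma_0$.
Also
\[ |\mathbf{1}_S-\mathbf{1}_S*\kappa|(z)\le\int_{|w|\ge\dist(z,\partial S)}\kappa(w)\,dw\ll\sum_{j=1}^J(1+|z-z_j|)^{-6}. \]
By \eqref{eq:Disc}, each summand has integral $O(T^3)$ against either measure.
Thus
\begin{equation}
\label{eq:Sharp}
\sigma(S)=\sigma_0(S)+O(JT^3).
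\end{equation}

Let $B_\pm$ be the part of $B$ where $\pm\Im\mu_{12}>0$.
The rest of $B$ lies on a segment of length at most $M$, and it contributes $O(T^3M)$ by \eqref{eq:UnitBall}.
The boundary of $B_\pm$ is covered by $O(Q+M)$ unit balls.
The map $z$ takes each half-plane $\pm\Im\mu_{12}\ge0$ homeomorphically onto the region $R\ge(3+\frac32t^2)^{1/2}$, so $\partial z(B_\pm)=z(\partial B_\pm)$.
Hence \eqref{eq:Sharp} applies to $S=z(B_\pm)$ with $J\ll Q+M$.

By \eqref{eq:z}, $z(\mu)$ determines $\mu$ up to $\mu_1\leftrightarrow\mu_2$.
So $\sigma_0(S)=\int_{B_\pm}\spec(\mu)\,d\mu$, while $\sigma(S)$ is the total $\cN^*$-weight of those $\xi$ for which one ordering of $\mu_\xi$ lies in $B_\pm$.
The Eisenstein series among them have $\cN^*(\xi)\ll\cN(\xi)=\frac\pi2|c_\xi|^2\ll T^\epsilon$, by Theorem \ref{thm:Stade} and \eqref{eq:Eis}.
They come from $O(TM)$ forms $\phi$, by the Weyl law for $SL(2,\Z)$, and from an interval of $t$ of length $O(M)$.
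Their total weight is therefore $O(T^{1+\epsilon}M^2)=O(T^3M)$.
Adding the two signs, we obtain
\[ \sideset{}{'}\sum_{\mu_\varphi\in B}\cN^*(\varphi)=\int_B\spec(\mu)\,d\mu+O\bigl(T^3(Q+M)\bigr). \]

\subsubsection*{Removing $\omega$}
For $i<j$ and an integer $n\ge0$, the part of $B$ where $n\le|\mu_{ij}|<n+1$ is covered by $O(M)$ unit balls.
It is non-empty for only $O(M)$ values of $n$.
By Proposition \ref{prop:Compare} and \eqref{eq:UnitBall},
\[ \sideset{}{'}\sum_{\mu_\varphi\in B}|\cN(\varphi)-\cN^*(\varphi)|\ll T^3M\sum_{0\le n\ll M}(1+n)^{-1+\epsilon}\ll T^3M^{1+\epsilon}. \]
This completes the proof.
\qed

\subsection{The proof of Theorem \ref{thm:Main}}
By Proposition \ref{prop:RS}, the weight in Theorem \ref{thm:Main} is $\frac{3}{2\pi}\cN(\varphi)$.
We apply Theorem \ref{thm:Weyl}, enlarging $T$ and $M$ by constant factors as needed.

The set $T\Omega$ has diameter $O(T)$, and its boundary is covered by $O(T^{1+\epsilon})$ unit balls by the hypothesis on the dimension.
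This gives the first formula.
(If $\Omega$ is not Borel, squeeze it between its interior and its closure.)

The ball $\|\mu-T\mu'\|<M$ in $\ia$ has $Q\ll M$, which gives the second formula for the tempered forms.
The non-tempered parameters in the sum have imaginary parts on a segment of length $O(M)$ of the line $\mu_1=\mu_2$, and real parts of norm less than $\frac35$.
By \eqref{eq:UnitBall} they contribute $O(T^3M)$.
\qed

\section{Rankin-Selberg}

It remains to prove Proposition \ref{prop:RS}.
The argument is the standard one of \cite[section 7.4]{Goldfeld}, and we include it to fix the constant.
Let $P\subset\Gamma$ be the stabilizer of $\pm v_1$, where $v_1=(1,0,0)^T$.
Since $\delta(g)=|g^{-1}v_1|^{-3}$,
\[ E(g,s):=\zeta(3s)\sum_{\gamma\in P\backslash\Gamma}\delta(\gamma g)^s=\frac12\sum_{0\ne v\in\Z^3}|g^{-1}v|^{-3s}. \]
This Epstein zeta function has residue $2\pi/3$ at $s=1$.

The Fourier-Whittaker expansion of a Hecke eigenform along $P$ is
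\[ \varphi(g)=\sum_{\gamma\in U(\Z)\backslash P}\ \sum_{m\in\N^2}\frac{A_\varphi(m)}{m_1m_2}\,W_\varphi(\widetilde m\gamma g). \]
Here $\widetilde m\in Y^+$ has coordinates $(y_1,y_2)=m$, and the Hecke eigenvalues $A_\varphi(m)$ satisfy
\[ \zeta(3s)\sum_{m\in\N^2}\frac{|A_\varphi(m)|^2}{(m_1m_2^2)^s}=L(s,\varphi\times\overline\varphi)=\zeta(s)L(s,\AdSq\varphi). \]
For large $s$, we unfold first $E$ and then one copy of $\varphi$, and obtain
\[ \int_{\Gamma\backslash G}E(g,s)|\varphi(g)|^2dg=\zeta(s)L(s,\AdSq\varphi)\int_{Y^+}|W_\varphi(y)|^2\delta^s\,dy. \]
By Theorem \ref{thm:Stade}, the last integral is holomorphic for $\Re s>\frac45$.
The residues at $s=1$ give $2\pi/3=L(1,\AdSq\varphi)\,\cN(\varphi)$.
\qed

\end{document}
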